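\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\counterwithout{subsection}{section}
\renewcommand{\thesubsubsection}{\arabic{subsection}.\arabic{subsubsection}}
\newcommand{\para}{\par\medskip\refstepcounter{subsubsection}\textbf{\thesubsubsection.}\ }
\newcommand{\defn}{\textbf{Definition.}\ }
\newcommand{\lem}{\textbf{Lemma.}\ }
\newcommand{\prop}{\textbf{Proposition.}\ }
\newcommand{\thm}{\textbf{Theorem.}\ }
\newcommand{\cor}{\textbf{Corollary.}\ }
\newcommand{\pf}{\par\emph{Proof.}\ }
\newcommand{\T}{\mathsf{T}}
\newcommand{\Log}{\mathbf{L}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Ring}{\mathrm{Ring}}
\newcommand{\UIP}{\mathrm{UIP}}
\newcommand{\F}{\mathbb{F}_2}
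\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}^\infty}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Homotopy levels in first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that, in Martin-L\"of type theory with function extensionality, being a homotopy $n$-type is equivalent to a schema of ordinary first-order logic with equality, read under propositions as types. In particular, uniqueness of identity proofs is a first-order schema. The first-order logics of $n$-types are pairwise distinct, already in the language of rings, and their intersection is $\Pi^0_2$-complete. Thus extensional type theory is not conservative over intensional type theory for first-order sentences, and first-order homotopical logic is not complete for its truncated models.
\end{abstract}

\tableofcontents

\section*{Introduction}
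\addcontentsline{toc}{section}{Introduction}

This paper shows that first-order logic with equality, interpreted homotopically, distinguishes each dimension of homotopy theory from the next. We exhibit first-order sentences which are provable for $n$-types and false for $(n+1)$-types, and a first-order schema which is equivalent to being an $n$-type.

Lawvere \cite{lawvere} described equality by a universal property in a fibration. Helfer \cite{helfer1} showed that this property makes the base of the fibration into a 2-category, and that for the fibration of homotopy categories of slices of a model category one obtains the usual homotopy 2-category. In \cite{helfer2} he used this fibration to interpret intuitionistic first-order logic in Kan complexes, with equations denoting path spaces. The same interpretation results from reading formulas as types and then applying the simplicial model of type theory \cite{kl}. The first two problems listed at the end of \cite{helfer2} concern the completeness of this semantics and the limits of its expressive power.

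One might expect higher homotopy to contribute very little here. A first-order formula cannot name a proof of an equation, so it cannot assert that two such proofs are equal. Correspondingly, the structure constructed in \cite{helfer1} stops in dimension two. Our results show that this expectation is wrong.

Let $\T$ be intensional Martin-L\"of type theory with function extensionality. We read $\forall$, $\exists$ and $=$ as $\Pi$, $\Sigma$ and the identity type.

\textbf{Theorem A} (\ref{thm:A})\textbf{.}
\emph{For each $n\ge0$ there is a first-order sentence $\tau_n$, with a distinguished sort, such that the following is provable in $\T$: a type $Y$ is an $n$-type if and only if $\tau_n$ holds whenever the distinguished sort is interpreted by $Y$.}

As usual for a schema, the interpretations of the other symbols may depend on parameters. No universes or higher inductive types are used. For $n=0$ we find that uniqueness of identity proofs (UIP) is equivalent to the schema
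\begin{equation}\label{eq:uip}
\begin{split}
&\forall x\,y\,\big[(U\to x=y)\to\exists z\,R(x,y,z)\big]\ \to\\
&\qquad\forall x\,y\,\big[(U\to x=y)\to\exists p\,q\,\big(R(x,x,p)\wedge R(x,y,q)\wedge(U\to p=q)\big)\big],
\end{split}
\end{equation}
where $x,y$ have one sort and $z,p,q$ another.

Write $\Log_\infty$ for the set of first-order sentences provable in $\T$, and $\Log_n$ for the set of those provable when all types are assumed to be $n$-types. These logics can be told apart by elementary algebra. Let $\rho_m$ be the sentence saying that, for every element $e$ of a commutative ring,
\[
\text{if}\quad\forall y\,\big[(0=e\to0=y)\to e\mid y\big],\quad\text{then}\quad e^{m+1}\mid e^m.
\]

\textbf{Theorem B} (\ref{thm:B})\textbf{.}
\emph{The sentence $\rho_m$ lies in $\Log_n$ if and only if $m>n$. For $m\le n$ it is false in a Kan complex which is an $n$-type with finite homotopy groups.}

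\textbf{Theorem C} (\ref{thm:C})\textbf{.}
\emph{The set $\Log_\fin=\bigcap_n\Log_n$ is $\Pi^0_2$-complete, and it contains a sentence which is false in a structure in Kan complexes.}

Hence all of the inclusions
\[
\Log_\infty\subsetneq\Log_\fin\subsetneq\cdots\subsetneq\Log_2\subsetneq\Log_1\subsetneq\Log_0
\]
are strict. By Hofmann's theorem \cite{hofmann}, $\Log_0$ is the first-order logic of extensional type theory. So $\rho_1$ is a statement about rings which extensional type theory proves and univalent type theory does not. Likewise $\rho_2$ holds in the groupoid model \cite{hs}, and in every other model of $\T$ made of 1-types, and is not a theorem of $\T$.

Finally, we consider what happens when function extensionality is dropped.

\textbf{Theorem D} (\ref{thm:D})\textbf{.}
\emph{Over Martin-L\"of type theory, each of UIP and function extensionality proves a first-order sentence which the other does not. In particular, the univalence axiom is not conservative for first-order sentences.}

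Here is the idea behind Theorems A and B. A hypothesis of the form $\forall y\,[(U\to y_0=y)\to\exists z\ldots]$ supplies a function on the type $\Omega_UY=\sum_y(U\to y_0=y)$. When $U$ is inhabited, this type lies one homotopy level below $Y$. Using such hypotheses $n+1$ times in succession brings an $n$-type down to a proposition, and the resulting equation can be stated in first-order logic. For the converse we let $U$ be a path type with a variable endpoint. Path induction then forces any choice of witnesses to remember the action of a map on loops, and $n+1$ such steps recover an arbitrary element of $\Omega^{n+1}Y$.

We now indicate how this relates to earlier work. In the absence of identity types, propositions as types is conservative over intuitionistic predicate logic, by a theorem of Tait \cite{tait}. Awodey and Bauer \cite{ab} proved conservativity of extensional type theory for a restricted class of formulas with equality. For arbitrary formulas it fails, because $\Sigma$-types provide Skolem functions, and Mints \cite{mints} showed that these are not conservative over intuitionistic logic with equality (see also \cite{smorynski}). Mints's sentence is provable with or without UIP and function extensionality, so it separates none of the theories above. Hedberg \cite{hedberg} and Kraus, Escard\'o, Coquand and Altenkirch \cite{keca} give first-order conditions which imply that a type is a set, such as decidability or stability of equality. These are not consequences of being a set. The exact characterizations in \cite{keca} use equations between paths or propositional truncation. To our knowledge Theorems A--D are new, including the case $n=0$.

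Several ingredients are borrowed. The case $n=0$ of Theorem B is a relative of Diaconescu's argument \cite{diaconescu}. The construction in \S\ref{sec:cond} is a mapping-space form of the classical argument with iterated joins, which underlies sectional category and category weight \cite{svarc,fh} and was brought into type theory by Rijke \cite{rijke}. The use of path induction in \S\ref{sec:converse} extends the one in Hedberg's proof. The hypothesis of $\rho_m$ is modelled on the Nullstellensatz of synthetic algebraic geometry \cite{blechschmidt}. Using group actions to refute intuitionistic formulas goes back to L\"auchli \cite{lauchli}. We do not give an axiomatization of $\Log_\infty$, and we do not know whether finitely many first-order schemata suffice for one.

The paper has three parts.

\textbf{Part \ref{part:schema}:} We define $\tau_n$ and prove Theorem A.

\textbf{Part \ref{part:hierarchy}:} We treat the sentences $\rho_m$ and prove Theorems B and C.

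\textbf{Part \ref{part:funext}:} We remove function extensionality and prove Theorem D.

\subsection{Preliminaries on types and formulas}

\para\label{par:tt}\emph{Type theory.}
The theory $\T$ has $\Sigma$-, $\Pi$- and identity types, the types $0$ and $1$, binary sums, and function extensionality. We argue in it informally, as in \cite{hott}. The indices $j,k,m,n$ are external natural numbers. We write $p\cdot q$ for the path $p$ followed by $q$, and $\equiv$ for judgmental equality. A \emph{proposition} is a $(-1)$-type and a \emph{set} is a $0$-type. UIP says that every type is a set.

Given a pointed type $(A,a)$ and any map $G\colon A\to Z$, we write $\Omega G$ for $\ap_G\colon\Omega(A,a)\to\Omega(Z,Ga)$. This can be iterated, and $\Omega^k$ preserves composition up to homotopy. We use the following standard facts.
\begin{enumerate}
\item[(a)] Retracts and dependent products of $n$-types are $n$-types \cite[Theorems 7.1.4 and 7.1.9]{hott}.
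\item[(b)] If $G$ has a retraction, so does $\Omega G$ (see the proof of \cite[Theorem 7.1.4]{hott}).
\item[(c)] For $n\ge0$, $Y$ is an $n$-type if and only if $\Omega^{n+1}(Y,y)$ is contractible for all $y:Y$ \cite[Theorem 7.2.9]{hott}.
\end{enumerate}

\para\emph{Formulas as types.}
Our signatures are many-sorted and may have function and relation symbols. A \emph{structure} in a context $\Gamma$ interprets the sorts by types, the function symbols by functions, and the relation symbols by families of types, all in context $\Gamma$. Each formula then denotes a family of types: the symbols $\top,\bot,\wedge,\vee,\to,\forall,\exists,=$ are read as $1,0,\times,+,\to,\Pi,\Sigma$ and the identity type. Nothing is truncated. We use the same notation for a formula and for the type it denotes, and say that it \emph{holds} when we have an element of this type.

\para\emph{The logics.}
A sentence is \emph{provable} in a type theory if it holds in the generic structure, obtained by adjoining the symbols of its signature as constants. $\Log_\infty$ is the set of sentences provable in $\T$. For $n\ge0$, $\Log_n$ is the set of sentences provable in $\T$ from the assumption that the sorts, and the values of the relation symbols, are $n$-types. As the type formers preserve $n$-types, one could equally assume that all types are $n$-types. We have $\Log_\infty\subseteq\Log_{n+1}\subseteq\Log_n$, and the sets $\Log_n$ are recursively enumerable, uniformly in $n$.

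\para\label{par:kan}\emph{Kan complexes.}
A \emph{Kan structure} $M$ interprets sorts by Kan complexes, function symbols by simplicial maps, and relation symbols by Kan fibrations. A formula $\varphi(\vec x)$ then denotes a Kan fibration $\sem\varphi\to M_{\vec x}$, where $M_{\vec x}$ is the product of the complexes interpreting the sorts of $\vec x$. A sentence is \emph{true} in $M$ if it denotes a non-empty complex. This is the semantics of \cite{helfer2}, with relation symbols allowed.

By \cite{kl}, every sentence provable in $\T$, even with univalent universes, is true in every Kan structure. In the same way, every sentence of $\Log_n$ is true in $M$ if its complexes, and the fibers of its fibrations, have no homotopy above degree $n$.

\section{A first-order schema for $n$-types}\label{part:schema}

All of Part \ref{part:schema} takes place inside $\T$. Its basic construction is the type $\Omega_UZ$ of points of $Z$ which are equal to the base point on the condition $U$. If suspensions are available, this is the type of pointed maps from the unreduced suspension of $U$ to $Z$. We will not need that description, but it explains the role of joins: iterating $\Omega_U$ amounts to mapping out of an iterated join, and joins of inhabited types become more and more highly connected.

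In \S\ref{sec:cond} we establish the two properties of $\Omega_U$ that we need. In \S\ref{sec:tau} we define $\tau_n$ and prove it for $n$-types. In \S\ref{sec:converse} we prove the converse.

\subsection{Conditional loop spaces}\label{sec:cond}

\para\defn
Let $U$ be a type and $(Z,z_0)$ a pointed type. We put
\[
\Omega_UZ:\equiv\sum_{z:Z}(U\to z_0=z),
\]
with base point $*:\equiv(z_0,\lambda u.\,\refl)$, and write $\varepsilon\colon\Omega_UZ\to Z$ for the first projection. Thus $\varepsilon(*)\equiv z_0$.

A \emph{pointed map} $(A,a)\to(Z,z_0)$ is a map $f$ with a path $z_0=f(a)$. We say that $f$ is \emph{null given $U$} if we have an element of $U\to\prod_{x:A}(z_0=f(x))$.

\para\label{lem:drop}\lem
If $Z$ is a $k$-type, with $k\ge0$, and $U$ has an element, then $\Omega_UZ$ is a $(k-1)$-type.
\pf
Fix $u:U$. Define $s\colon\Omega_UZ\to(U\to\Omega Z)$ and $r\colon(U\to\Omega Z)\to\Omega_UZ$ by
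\[
s(z,p):\equiv\lambda v.\ p(v)\cdot p(u)^{-1},\qquad r(l):\equiv(z_0,l).
\]
For all $z:Z$, $q:z_0=z$ and $p:U\to z_0=z$, we have
\[
(z_0,\ \lambda v.\ p(v)\cdot q^{-1})=(z,p),
\]
by path induction on $q$ and function extensionality. Taking $q:\equiv p(u)$ shows that $r$ is a retraction of $s$. Since $\Omega Z$ is a $(k-1)$-type, the claim follows from \S\ref{par:tt}(a).
\qed

\para\label{lem:lift}\lem
If a pointed map $f\colon(A,a)\to(Z,z_0)$ is null given $U$, there is a pointed map $\hat f\colon A\to\Omega_UZ$ with $\varepsilon(\hat f(x))\equiv f(x)$.
\pf
We have $\pi:z_0=f(a)$ and $c(u,x):z_0=f(x)$ for $u:U$ and $x:A$. Put
\[
\hat f(x):\equiv\big(f(x),\ \lambda u.\ \pi\cdot c(u,a)^{-1}\cdot c(u,x)\big).
\]
Then $\hat f(a)=(f(a),\lambda u.\,\pi)$ by function extensionality, and $*=(f(a),\lambda u.\,\pi)$ by path induction on $\pi$.
\qed

Note that no compatibility between $\pi$ and $c$ was assumed. This matters, since a first-order hypothesis could not state one.

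\para\label{prop:tower}\prop
Let $m=n+1$, let $U_1,\dots,U_m$ be types, and let
\[
A_0\xrightarrow{f_1}A_1\xrightarrow{f_2}\cdots\xrightarrow{f_m}A_m\equiv Y
\]
be pointed maps, where $Y$ is an $n$-type and $f_j$ is null given $U_j$. Put $Y_m:\equiv Y$ and $Y_{j-1}:\equiv\Omega_{U_j}Y_j$. Then:
\begin{enumerate}
\item[(i)] there is a map $g\colon A_0\to Y_0$ with $\varepsilon^m(g(x))\equiv f_m\cdots f_1(x)$;
\item[(ii)] given elements of all the $U_j$, the type $Y_0$ is a proposition.
\end{enumerate}
\pf
We define pointed maps $g_j\colon A_j\to Y_j$ by descending induction, starting from the identity $g_m$. The composite $g_jf_j$ is pointed, and it is null given $U_j$ because $f_j$ is and $g_j$ is pointed. So Lemma \ref{lem:lift} gives $g_{j-1}$ with $\varepsilon g_{j-1}(x)\equiv g_jf_j(x)$. Take $g:\equiv g_0$. For (ii), Lemma \ref{lem:drop} shows by descending induction that $Y_j$ is a $(j-1)$-type.
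\qed

\subsection{The sentence $\tau_n$}\label{sec:tau}

For the rest of Part \ref{part:schema}, fix $n\ge0$ and put $m=n+1$.

\para\defn
The signature of $\tau_n$ has sorts $A_0,\dots,A_{m-1}$, $Y$ and $W_0,\dots,W_{m-1}$. The distinguished sort is $Y$, which we also denote by $A_m$ and by $W_m$. There are constants $a_j$ of sort $A_j$ for $0\le j\le m$. For $1\le j\le m$ there are a function symbol $f_j\colon A_{j-1}\to A_j$, a nullary relation symbol $U_j$, and a relation symbol $R_j$ on $W_j\times W_j\times W_{j-1}$.

Let $H$ be the conjunction, for $1\le j\le m$, of the sentences
\begin{gather}
a_j=f_j(a_{j-1}),\qquad\qquad U_j\to\forall x\ a_j=f_j(x),\label{eq:up}\\
\forall x\,y\,\big[(U_j\to x=y)\to\exists z\,R_j(x,y,z)\big].\label{eq:down}
\end{gather}
Define formulas $E_j(x,y)$, with $x,y$ of sort $W_j$, by
\begin{align*}
E_0(x,y)&:\equiv\ (U_1\wedge\dots\wedge U_m)\to x=y,\\
E_j(x,y)&:\equiv\ \exists p\,q\,\big[R_j(x,x,p)\wedge R_j(x,y,q)\wedge E_{j-1}(p,q)\big].
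\end{align*}
Then $\tau_n$ is the sentence
\[
H\to\forall x\ E_m\big(a_m,\ f_m\cdots f_1(x)\big).
\]

\para\label{prop:sound}\prop
The sentence $\tau_n$ holds in every structure in which $Y$ is an $n$-type.
\pf
Assume $H$. By \eqref{eq:up}, Proposition \ref{prop:tower} applies, and we use its notation.

We construct maps $h_j\colon Y_j\to W_j$, with $h_m$ the identity, together with elements of
\begin{equation}\label{eq:R}
R_j\big(h_j(*),\ h_j(\varepsilon w),\ h_{j-1}(w)\big)\qquad(w:Y_{j-1}).
\end{equation}
Suppose that $h_j$ is defined, and let $w\equiv(y,p):Y_{j-1}$. Then $\lambda u.\,\ap_{h_j}(p(u))$ has type $U_j\to h_j(*)=h_j(y)$. Applying \eqref{eq:down} to it gives $h_{j-1}(w)$ and the element of \eqref{eq:R}.

Now let $x:A_0$ and put $w_j:\equiv\varepsilon^j(g(x)):Y_j$. We prove $E_j(h_j(*),h_j(w_j))$ by induction on $j$. For $j=0$, assume $U_1,\dots,U_m$. Then $Y_0$ is a proposition, so $*=w_0$, and we apply $h_0$. For $j>0$, take $p:\equiv h_{j-1}(*)$ and $q:\equiv h_{j-1}(w_{j-1})$. The two required instances of $R_j$ are \eqref{eq:R} for $w\equiv*$ and $w\equiv w_{j-1}$, and $E_{j-1}(p,q)$ is the induction hypothesis. The case $j=m$ is the conclusion of $\tau_n$.
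\qed

\subsection{Recovering the loop spaces}\label{sec:converse}

We now build from an arbitrary type $Y$ a single structure, depending on parameters, in which $\tau_n$ can hold only if $Y$ is an $n$-type.

\para\label{def:test}\defn
Let $Y$ be a type and $y_0:Y$. Put $A_j:\equiv\Omega^{m-j}(Y,y_0)$, with its base point $a_j$, so that $A_{j-1}\equiv\Omega A_j$ and $a_{j-1}\equiv\refl$. For $1\le j\le m$ let
\[
B_j:\equiv\sum_{f:A_{j-1}\to A_j}\big(a_j=f(a_{j-1})\big)
\]
be the type of pointed maps, and let $\kappa_j:\equiv(\lambda x.\,a_j,\refl):B_j$. For types $U$ and $Z$, write
\[
P_UZ:\equiv\sum_{x,y:Z}(U\to x=y).
\]

The \emph{test structure} of $Y$ is the following structure in the context $y_0:Y,\ b_1:B_1,\dots,b_m:B_m$. The $A_j$ and $a_j$ are as above, $f_j$ is the first component of $b_j$, $W_m:\equiv Y$, and
\[
U_j:\equiv(\kappa_j=b_j),\qquad W_{j-1}:\equiv P_{U_j}W_j,\qquad R_j(x,y,z):\equiv\sum_{h:U_j\to x=y}\big((x,y,h)=z\big).
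\]

The sentence $H$ holds in this structure. The first half of \eqref{eq:up} is the second component of $b_j$. The second half follows by applying the evaluation map $\ev_x\colon B_j\to A_j$ to a path $\kappa_j=b_j$. For \eqref{eq:down}, take $z:\equiv(x,y,h)$.

\para\label{lem:loop}\lem
There is a loop $\ell_j:\kappa_j=\kappa_j$ such that $\ap_{\ev_x}(\ell_j)=x$ for all $x:A_{j-1}$.
\pf
An element $x:A_{j-1}$ is a path $a_j=a_j$. So $\lambda x.\,x$ is a homotopy from the constant map $\lambda x.\,a_j$ to itself. Function extensionality turns it into a loop $q$ in $A_{j-1}\to A_j$ whose image under evaluation at $x$ is $x$.

Consider the family $f\mapsto(a_j=f(a_{j-1}))$. Transport along $q$ in this family is concatenation with the image of $q$ under evaluation at $a_{j-1}$. That image is $a_{j-1}\equiv\refl$. Hence the transport fixes $\refl$, and $q$ lifts to a loop at $\kappa_j$ by \cite[Theorem 2.7.2]{hott}.
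\qed

Thus $B_j$ plays the part of a circle, which we do not have in $\T$.

\para\defn
Let $U_1,U_2,\dots$ and $V$ be types. For every type $Z$ and $x,y:Z$, define
\begin{align*}
C_0^Z(x,y;V)&:\equiv\ V\to x=y,\\
C_j^Z(x,y;V)&:\equiv\sum_{l:U_j\to x=x}\ \sum_{h:U_j\to x=y}C_{j-1}^{P_{U_j}Z}\big((x,x,l),(x,y,h);V\big).
\end{align*}

In the test structure, $E_j(x,y)$ implies $C_j^{W_j}(x,y;U_1\times\dots\times U_m)$. Indeed, the two instances of $R_j$ provide $l$ and $h$ with $(x,x,l)=p$ and $(x,y,h)=q$, and we transport the induction hypothesis along these paths.

\para\label{lem:functor}\lem
Given maps $F\colon Z\to Z'$ and $V'\to V$, the type $C_j^Z(x,y;V)$ implies $C_j^{Z'}(Fx,Fy;V')$.
\pf
For $j=0$, use $\ap_F$. For $j>0$, replace $l$ and $h$ by $\ap_F\circ l$ and $\ap_F\circ h$, and apply the induction hypothesis to the map $P_{U_j}Z\to P_{U_j}Z'$ given by $(x,y,h)\mapsto(Fx,Fy,\ap_F\circ h)$.
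\qed

\para\label{lem:free}\lem
Let $z:Z$, let $LZ:\equiv\sum_{x:Z}(x=x)$, and define $\sigma\colon\Omega(Z,z)\to LZ$ by $\sigma(p):\equiv(z,p)$. For $k\ge0$ and $\beta:\Omega^{k+1}(Z,z)$, if $\Omega^k\sigma(\refl)=\Omega^k\sigma(\beta)$, then $\refl=\beta$.
\pf
Transporting $\refl$ in the family $(x,p)\mapsto(\refl_x=p)$ over $LZ$ gives maps
\[
r_p\colon\big(\sigma(\refl)=\sigma(p)\big)\to(\refl=p)\qquad(p:\Omega(Z,z)).
\]
This settles the case $k=0$. By path induction, $r_p(\ap_\sigma\gamma)=\gamma$ for all $\gamma:\refl=p$. So $r_{\refl}$ is a retraction of $\Omega\sigma$. By \S\ref{par:tt}(b), $\Omega^k\sigma$ has a retraction for every $k\ge1$, and the claim follows.
\qed

\para\label{prop:extract}\prop
Use the notation of Definition \ref{def:test}. Let $0\le j\le m$ and $\alpha:A_0$, and let $G\colon A_j\to Z$ be a map. Here $\alpha$, $Z$ and $G$ do not depend on the $b_i$. Suppose that
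\begin{equation}\label{eq:hyp}
\prod_{b_1:B_1}\cdots\prod_{b_j:B_j}C_j^Z\big(G(a_j),\ G(f_j\cdots f_1(\alpha));\ U_1\times\dots\times U_j\big).
\end{equation}
Then $\Omega^jG(a_0)=\Omega^jG(\alpha)$.
\pf
We use induction on $j$, for all $Z$ and $G$. For $j=0$ the empty product of the $U_i$ is $1$, so the hypothesis gives the conclusion directly.

Let $j>0$. Put $z:\equiv G(a_j)$ and $G':\equiv\sigma\circ\Omega G\colon A_{j-1}\to LZ$. We will verify \eqref{eq:hyp} for $j-1$ and $G'$. So fix $b_1,\dots,b_{j-1}$, and put
\[
x:\equiv f_{j-1}\cdots f_1(\alpha):A_{j-1},\qquad w:\equiv G\circ\ev_x\colon B_j\to Z.
\]
Note that $w(\kappa_j)\equiv z$. Letting $b_j$ vary in \eqref{eq:hyp} gives dependent functions
\[
l:\prod_{b:B_j}(\kappa_j=b)\to z=z,\qquad h:\prod_{b:B_j}(\kappa_j=b)\to z=w(b).
\]
At $b_j:\equiv\kappa_j$ the type $U_j$ becomes $\Omega B_j$, and we also obtain an element of
\begin{equation}\label{eq:inner}
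C_{j-1}^{P_{\Omega B_j}Z}\big((z,z,l(\kappa_j)),\ (z,z,h(\kappa_j));\ U_1\times\dots\times U_{j-1}\times\Omega B_j\big).
\end{equation}

By path induction on $u:\kappa_j=b$, we have
\[
l(b,u)=l(\kappa_j,\refl),\qquad h(b,u)=h(\kappa_j,\refl)\cdot\ap_w(u).
\]
We apply this with $u:\equiv\ell_j$, for which $\ap_w(\ell_j)=\ap_G(x)$ by Lemma \ref{lem:loop}. Define
\[
D\colon P_{\Omega B_j}Z\to LZ,\qquad D(s,t,k):\equiv\big(t,\ k(\refl)^{-1}\cdot k(\ell_j)\big).
\]
Whatever $l$ and $h$ are, we therefore have
\[
D(z,z,l(\kappa_j))=(z,\refl)\equiv G'(a_{j-1}),\qquad D(z,z,h(\kappa_j))=(z,\ap_G(x))\equiv G'(x).
\]
Now apply Lemma \ref{lem:functor} to \eqref{eq:inner}, using $D$ and the element $\refl:\Omega B_j$, and transport along these two paths. The result is an element of
\[
C_{j-1}^{LZ}\big(G'(a_{j-1}),\ G'(x);\ U_1\times\dots\times U_{j-1}\big),
\]
as required.

The induction hypothesis now gives $\Omega^{j-1}G'(a_0)=\Omega^{j-1}G'(\alpha)$. But $\Omega^{j-1}G'$ is homotopic to $\Omega^{j-1}\sigma\circ\Omega^jG$, and $\Omega^jG(a_0)\equiv\refl$. So Lemma \ref{lem:free} gives $\refl=\Omega^jG(\alpha)$.
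\qed

\para\label{thm:A}\thm
For a type $Y$, in any context, the following are interderivable in $\T$:
\begin{enumerate}
\item[(i)] $Y$ is an $n$-type;
\item[(ii)] $\tau_n$ holds in every structure, in every extension of the context, whose distinguished sort is $Y$;
\item[(iii)] $\tau_n$ holds in the test structure of $Y$.
\end{enumerate}
\pf
Proposition \ref{prop:sound} shows that (i) implies (ii), and (iii) is an instance of (ii). Assume (iii), and let $y_0:Y$ and $\alpha:\Omega^m(Y,y_0)$. Since $H$ holds in the test structure, we obtain $E_m(a_m,f_m\cdots f_1(\alpha))$ for all $b_1,\dots,b_m$. This gives \eqref{eq:hyp} with $j=m$ and $G$ the identity of $Y$. By Proposition \ref{prop:extract}, $\refl=\alpha$. Thus $\Omega^{n+1}(Y,y_0)$ is contractible for every $y_0$, and (i) follows by \S\ref{par:tt}(c).
\qed

\para\cor
An extension of $\T$ proves all instances of $\tau_n$ if and only if it proves that every type is an $n$-type. It proves all instances of \eqref{eq:uip} if and only if it proves UIP.
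\pf
The first claim is immediate. The schema \eqref{eq:uip} implies $\tau_0$, by applying its conclusion to the pair $a_1,f_1(x)$, and hence implies UIP.

Conversely, assume UIP and the premise of \eqref{eq:uip}. Let $x,y:Y$ and $h:U\to x=y$, and take $x$ as the base point of $Y$. The premise gives a function $k$ on $\Omega_UY$ with $R(x,\varepsilon w,k(w))$ for all $w$. Put $p:\equiv k(*)$ and $q:\equiv k(y,h)$. Given $U$, the type $\Omega_UY$ is a proposition by Lemma \ref{lem:drop}, so $p=q$.
\qed

Being internal to $\T$, the theorem applies to the objects of any model of $\T$, for example of any $\infty$-topos \cite{shulman}.

\section{The hierarchy of logics}\label{part:hierarchy}

The signature of $\tau_n$ grows with $n$, and the test structure depends on parameters. In Part \ref{part:hierarchy} we separate all the logics $\Log_n$ in one single-sorted algebraic signature, using individual Kan structures. Multiplication by a ring element $e$ takes over the role of the maps $f_j$, and division by $e$ that of the relations $R_j$.

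In \S\ref{sec:rings} we prove $\rho_m$ for $n$-types when $m>n$. In \S\ref{sec:cohomology} we show that this bound is exact. In \S\ref{sec:limit} we study the intersection of the $\Log_n$.

\subsection{Divisibility in truncated rings}\label{sec:rings}

\para\defn
Let $\Ring$ be the conjunction of the usual equational axioms for commutative rings. Thus a structure satisfying $\Ring$ is a commutative ring up to homotopy, with no coherence required. We put
\begin{align*}
\Null(e)&:\equiv\ \forall y\,\big[(0=e\to0=y)\to\exists z\ y=ez\big],\\
\rho_m&:\equiv\ \Ring\to\forall e\,\big[\Null(e)\to\exists z\ e^m=e^{m+1}z\big].
\end{align*}

\para\label{prop:ring}\prop
If $m>n$, then $\rho_m\in\Log_n$.
\pf
It is enough to treat $m=n+1$, since we can then multiply by a power of $e$. We argue in $\T$. Let $A$ be an $n$-type satisfying $\Ring$, pointed by $0$, and let $e:A$ satisfy $\Null(e)$. Put $U:\equiv(0=e)$. Multiplication by $e$ is a pointed map $A\to A$ which is null given $U$. We apply Proposition \ref{prop:tower} with this map as every $f_j$ and with every $U_j:\equiv U$. Then $w_0:\equiv g(1):Y_0$ satisfies $\varepsilon^m(w_0)=e^m$.

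We construct maps $h_j\colon Y_j\to A$, with $h_m$ the identity, such that
\[
h_j(*)=0,\qquad h_j(\varepsilon w)=e\,h_{j-1}(w)\quad(w:Y_{j-1}).
\]
Suppose that $h_j$ is defined and $h_j(*)=0$. For $w:Y_{j-1}$ we have $U\to *=\varepsilon w$, and hence $U\to0=h_j(\varepsilon w)$. So $\Null(e)$ gives an element $k(w):A$ with $h_j(\varepsilon w)=e\,k(w)$. In particular $e\,k(*)=0$. Therefore $h_{j-1}(w):\equiv k(w)-k(*)$ has both required properties.

It follows that $e^m=e^mh_0(w_0)$. Given $U$, the type $Y_0$ is a proposition, so $0=h_0(*)=h_0(w_0)$. One more application of $\Null(e)$ gives $z$ with $h_0(w_0)=ez$. Hence $e^m=e^{m+1}z$.
\qed

\subsection{Cohomology rings}\label{sec:cohomology}

Truth in a Kan structure can be computed from sets of homotopy classes of maps. The following is the usual Kripke--Joyal description of propositions as types (compare \cite{palmgren}).

\para\defn
Let $M$ be a Kan structure, $\varphi(\vec x)$ a formula, $S$ a simplicial set, and $a\in[S,M_{\vec x}]$ a homotopy class. We write $S\Vdash\varphi(a)$ if $a$ lifts to $\sem\varphi$. This does not depend on the representative of $a$, because $\sem\varphi\to M_{\vec x}$ is a Kan fibration. For a map $S'\to S$, we denote the restriction of $a$ to $S'$ by $a$ again.

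When $\varphi$ is an equation, $S\Vdash\varphi(a)$ says that there is a homotopy in the sense of \cite{helfer1} between its two sides. A sentence is true in $M$ if and only if it is forced by every $S$.

\para\label{lem:forcing}\lem
\begin{enumerate}
\item[(i)] $S\Vdash s(a)=t(a)$ if and only if the homotopy classes $s(a)$ and $t(a)$ are equal.
\item[(ii)] $S$ forces a conjunction if and only if it forces both conjuncts.
\item[(iii)] $S\Vdash\exists y\,\varphi(a,y)$ if and only if $S\Vdash\varphi(a,b)$ for some $b\in[S,M_y]$.
\item[(iv)] $S\Vdash\varphi(a)\to\psi(a)$ if and only if, for all $S'\to S$, $S'\Vdash\varphi(a)$ implies $S'\Vdash\psi(a)$.
\item[(v)] $S\Vdash\forall y\,\varphi(a,y)$ if and only if $S'\Vdash\varphi(a,b)$ for all $S'\to S$ and all $b\in[S',M_y]$.
\end{enumerate}
\pf
The first three claims hold because equations, conjunctions and existential quantifiers are interpreted by path spaces, fiber products and composition with a projection.

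A lift of $a$ to $\sem{\varphi\to\psi}$ is a map $a^*\sem\varphi\to a^*\sem\psi$ over $S$. This gives one direction of (iv), and the other follows by taking $S'=a^*\sem\varphi$. Similarly, a lift of $a$ to $\sem{\forall y\,\varphi}$ is a lift of $a\times\mathrm{id}\colon S\times M_y\to M_{\vec x}\times M_y$ to $\sem\varphi$. This gives one direction of (v), and the other follows by taking $S'=S\times M_y$.
\qed

\para\defn
For $0\le n\le\infty$, let $M_n$ be the product of the Eilenberg--Mac Lane complexes $K(\F,k)$ over the integers $0\le k\le n$. Then
\[
[S,M_n]=\prod_{k\le n}H^k(S;\F).
\]
This is a commutative ring, naturally in $S$, under the cup product with terms of degree greater than $n$ discarded. By the Yoneda lemma in the homotopy category, the ring operations are induced by simplicial maps between powers of $M_n$. Choosing such maps makes $M_n$ a Kan structure, in which $\Ring$ is true by Lemma \ref{lem:forcing}.

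Let $\RP$ denote the nerve of the group of order two. Let $e\in[\RP,M_n]$ be the image of the generator of $H^1(\RP;\F)$. Thus $[\RP,M_n]$ is $\F[e]/(e^{n+1})$ for finite $n$, and is $\F[[e]]$ for $n=\infty$.

\para\label{prop:gysin}\prop
In $M_n$ we have $\RP\Vdash\Null(e)$.
\pf
Let $S\to\RP$ be a map, and let $y=(y_k)\in[S,M_n]$ satisfy $S\Vdash(0=e\to0=y)$. By Lemma \ref{lem:forcing}, it suffices to show that $e$ divides $y$ in the ring $[S,M_n]$.

Let $\pi\colon\tilde S\to S$ be the double cover classified by $S\to\RP$. Since $\pi^*e=0$, Lemma \ref{lem:forcing}(iv) gives $\pi^*y=0$. Now the Gysin sequence of a double cover \cite[Corollary 12.3]{ms} says that
\[
H^{k-1}(S;\F)\xrightarrow{\ e\,\cup\,-\ }H^k(S;\F)\xrightarrow{\ \pi^*\ }H^k(\tilde S;\F)
\]
is exact for all $k\ge0$, where $H^{-1}=0$. So $y_0=0$, and for $1\le k\le n$ we have $y_k=e\cup z_{k-1}$ for some $z_{k-1}\in H^{k-1}(S;\F)$. These classes assemble to an element $z$ with $y=ez$.
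\qed

\para\label{thm:B}\thm
For integers $m,n\ge0$, the following are equivalent: (i) $m>n$; (ii) $\rho_m\in\Log_n$; (iii) $\rho_m$ is true in $M_n$. In particular, $\rho_{n+1}\in\Log_n\setminus\Log_{n+1}$.
\pf
Proposition \ref{prop:ring} shows that (i) implies (ii). As $M_n$ is an $n$-type, (ii) implies (iii) by \S\ref{par:kan}. If (iii) holds, then Lemma \ref{lem:forcing} and Proposition \ref{prop:gysin} show that $e^{m+1}$ divides $e^m$ in $\F[e]/(e^{n+1})$. This happens only if $m>n$.
\qed

\para
Since $\rho_m$ is false in $M_m$, it is unprovable in every extension of $\T$ which is valid in simplicial sets.

The implication nested in the premise of $\Null(e)$ is essential to examples of this kind. Interpreting types as sets shows that every sentence of $\Log_0$ is classically valid. Moreover, a geometric implication which follows classically from geometric axioms already follows intuitionistically \cite{negri}. So none of our logics can be separated by geometric axioms with a geometric conclusion.

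\subsection{The limit of the hierarchy}\label{sec:limit}

We now make the exponent into a variable, and restrict it to a recursively enumerable set.

\para\defn
Add to the language of rings a second sort $N$, with symbols $0,1,+,\cdot$, and a function symbol $\mathrm{pow}$ taking a ring element and an element of $N$ to a ring element. Let $\mathrm{Ax}$ be the conjunction of $\Ring$, the commutative semiring axioms for $N$, and the universal closures of
\[
\mathrm{pow}(e,0)=1,\qquad\mathrm{pow}(e,k+1)=e\cdot\mathrm{pow}(e,k).
\]

Let $(X_i)_{i\in\N}$ be the standard enumeration of the recursively enumerable subsets of $\N$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{matiyasevich}, one can compute from $i$ polynomials $P_i,Q_i$ with coefficients in $\N$ such that $k\in X_i$ if and only if $P_i(k,\vec v)=Q_i(k,\vec v)$ for some tuple $\vec v$ of natural numbers. Let $\theta_i$ be the sentence
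\[
\mathrm{Ax}\to\forall e\,\Big[\Null(e)\to\exists k\,\vec v\,z\,\big(P_i(k,\vec v)=Q_i(k,\vec v)\ \wedge\ \mathrm{pow}(e,k)=\mathrm{pow}(e,k+1)\cdot z\big)\Big].
\]

We extend $M_n$ to this signature by interpreting $N$ as the discrete semiring $\N$, and defining $\mathrm{pow}$ by the displayed recursion. Then $\mathrm{Ax}$ is true in $M_n$.

\para\label{prop:theta}\prop
For finite $n$, we have $\theta_i\in\Log_n$ if and only if $X_i$ has an element greater than $n$. Every $\theta_i$ is false in $M_\infty$.
\pf
Suppose that $k\in X_i$ and $k>n$, and choose $\vec v$ with $P_i(k,\vec v)=Q_i(k,\vec v)$. The axioms $\mathrm{Ax}$ prove this equation between numerals, and they prove $\mathrm{pow}(e,k)=e^k$ and $\mathrm{pow}(e,k+1)=e^{k+1}$. So $\theta_i$ follows intuitionistically from $\rho_k$, which lies in $\Log_n$.

Now let $n\le\infty$, and suppose that $\theta_i$ is true in $M_n$. By Proposition \ref{prop:gysin}, $\RP$ forces the existential formula in $\theta_i$ at the class $e$. As $\RP$ is connected, $[\RP,\N]=\N$. So there is some $k\in X_i$ such that $e^{k+1}$ divides $e^k$ in $[\RP,M_n]$. This forces $n$ to be finite and $k>n$. Since every sentence of $\Log_n$ is true in $M_n$, both remaining claims follow.
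\qed

\para\label{thm:C}\thm
The set $\Log_\fin=\bigcap_n\Log_n$ is $\Pi^0_2$-complete, and it contains a sentence which is false in $M_\infty$.
\pf
The set is $\Pi^0_2$ because the $\Log_n$ are uniformly recursively enumerable. By Proposition \ref{prop:theta}, $\theta_i\in\Log_\fin$ if and only if $X_i$ is infinite, and the set of such $i$ is $\Pi^0_2$-complete \cite[Chapter IV]{soare}. For the second claim, take $\theta_i$ with $X_i=\N$.
\qed

\para\cor
No class of structures in models of $\T$, each consisting of $n$-types for some $n$, is complete for $\Log_\infty$. No recursively axiomatized theory has $\Log_\fin$ as its set of first-order theorems.
\pf
Such a class validates $\Log_\fin$, which is strictly larger than $\Log_\infty$. A $\Pi^0_2$-complete set is not recursively enumerable.
\qed

\section{Without function extensionality}\label{part:funext}

Function extensionality was used in \S\ref{sec:cond}, so the results so far do not say whether UIP by itself has new first-order consequences. In Part \ref{part:funext} we show that it does, and that the same is true of function extensionality. We write $\T^-$ for $\T$ without function extensionality.

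The two sentences are defined in \S\ref{sec:two}, and their countermodels are given in \S\ref{sec:counter}.

\subsection{Two variants of Mints's sentence}\label{sec:two}

\para\defn
Take sorts $X,Y$ and a relation symbol $R$ on $X\times Y$. For a formula $\chi(x)$ and a sentence $\delta$, let $\mu(\chi,\delta)$ be
\[
\begin{split}
\forall x\,\big[\chi(x)\to\exists y\,R(x,y)\big]\ \to\ \forall x\,x'\,\Big[&\chi(x)\wedge\chi(x')\wedge(x=x'\to\delta)\ \to\\
&\exists y\,y'\,\big(R(x,y)\wedge R(x',y')\wedge(x=x'\to y=y')\big)\Big].
\end{split}
\]
The case $\chi\equiv\delta\equiv\top$ is Mints's sentence. We put
\[
\mu_1:\equiv\mu\big(f(x)=g(x),\ \top\big),\qquad\mu_2:\equiv\mu\big(U\to P(x),\ \neg U\big),
\]
where $f,g$ are function symbols from $X$ to a third sort, and $U$ and $P$ are relation symbols.

\para\label{prop:mu}\prop
The sentence $\mu_1$ is provable in $\T^-+\UIP$, and $\mu_2$ is provable in $\T$.
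\pf
In each case the given theory shows that $\delta$ implies that every $\chi(x)$ is a proposition. The premise of $\mu(\chi,\delta)$ gives a map $k\colon\sum_x\chi(x)\to Y$ with $R(x,k(x,p))$ for all $x,p$. Given $p:\chi(x)$ and $p':\chi(x')$, put $y:\equiv k(x,p)$ and $y':\equiv k(x',p')$. If $x=x'$, then $\delta$ holds, so $(x,p)=(x',p')$, and hence $y=y'$.
\qed

\subsection{Two countermodels}\label{sec:counter}

\para\label{prop:mu1}\prop
The sentence $\mu_1$ is false in a Kan structure consisting of 1-types.
\pf
Let $G=\{1,s,t,st\}$ be the Klein four-group, and put $X=BG$. Let $f,g\colon BG\to B\Sigma_4$ be induced by the homomorphisms to the symmetric group with
\[
f(s)=(12),\quad f(t)=(34),\qquad g(s)=g(t)=(12).
\]
Let $Y=B\langle s\rangle\sqcup B\langle t\rangle$, with its evident map $\pi\colon Y\to X$, and let $R(x,y)$ be $\pi(y)=x$. We use Lemma \ref{lem:forcing}.

Suppose that $x\in[S,X]$ satisfies $f(x)=g(x)$, and consider one component of $S$. The image of its fundamental group in $G$ cannot contain $st$, since $g(st)=1$ and $f(st)\ne1$. So the image lies in $\langle s\rangle$ or in $\langle t\rangle$. Hence $x$ lifts to $Y$ up to homotopy, and the premise of $\mu_1$ is true.

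Now let $S=B\langle s\rangle\times B\langle t\rangle$, and let $x,x'\colon S\to X$ be induced by the two projections. Then $f(x)=g(x)$, and $f(x')=g(x')$ because $(34)$ is conjugate to $(12)$. Any lift $y$ of $x$ lands in $B\langle s\rangle$, and any lift $y'$ of $x'$ lands in $B\langle t\rangle$. On restriction to a point of $S$, the classes $x$ and $x'$ become equal, while $y$ and $y'$ do not. So the conclusion of $\mu_1$ is false.
\qed

\para\label{par:mr}
For $\mu_2$ we use a presheaf version of a known construction, in which types have both valid and invalid elements \cite{streicher,pt}. Start from the model of extensional type theory in a presheaf category \cite{hofmann2}, and define a new model as follows.

A context is an old context $\Gamma$ with a subobject of \emph{valid} elements. A type over it is an old type $A$ over $\Gamma$, together with a term of $A$, called the \emph{default}, and a subobject of valid elements of $A$. Terms and substitutions are those of the old model which send valid elements to valid elements. An element of an extended context is valid if both of its components are.

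The formers $1$, $+$, $\Sigma$ and $\Pi$ act on underlying types as before, with the evident defaults. Validity is defined componentwise for the first three, and a function is valid if it sends valid arguments to valid values. This last condition is read in the internal logic of the presheaf category.

The type $0$ has underlying type $1$ and no valid elements, and its eliminator returns the default. The identity type of $x,y$ has underlying type $(x=y)+1$, where $x=y$ is the old extensional equality. Its valid elements are those of the first summand, which contains $\refl$, and its default is the element of the second. Its eliminator is the old one on the first summand, and returns the default of the motive on the second.

The two eliminators preserve validity because defaults are returned only on invalid input. The computation rules and stability under substitution are inherited from the old model. UIP is witnessed by the function which returns $\refl$ on two elements of the first summand, and the default otherwise. So this is a model of $\T^-+\UIP$. Each universe $\mathcal U$ of the old model gives one of the new model, whose elements are the types in $\mathcal U$ equipped with a default and a validity predicate, all such elements being valid.

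\para\label{prop:mu2}\prop
The sentence $\mu_2$ is not provable in $\T^-+\UIP$, even with universes.
\pf
We apply \S\ref{par:mr} to covariant functors on the poset with a least stage $o$ and two incomparable stages $a,b$ above it. Define a structure as follows, choosing any global elements as defaults.
\begin{itemize}
\item $X$ has two elements $x_1,x_2$ at the stages $o$ and $b$, which become equal at $a$. $Y$ is constant with value $\{1,2\}$. All elements of $X$ and $Y$ are valid.
\item $U$ has underlying type $1$, whose element is valid only at $b$.
\item $P(x)$ has constant underlying type $\{1,2\}$, and $i$ is valid exactly when the stage is $b$ and $x=x_i$.
\end{itemize}
Then $\chi(x)\equiv(U\to P(x))$ has underlying type $\{1,2\}$. At $a$ both elements are valid. At $o$ and $b$, the element $i$ is valid exactly when $x=x_i$. Let $R(x,i)$ have underlying type $1$, valid exactly when $i$ is valid in $\chi(x)$. The premise of $\mu_2$ then has a valid global element, which chooses $y=i$ on input $(x,i)$.

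At the stage $o$, both $\chi(x_1)$ and $\chi(x_2)$ have valid elements. So does $x_1=x_2\to\neg U$, because $x_1=x_2$ has a valid element only at $a$, where $\neg U$ is valid. A proof of $\mu_2$ would therefore give, at $o$, elements $y,y'$ for which $R(x_1,y)$, $R(x_2,y')$ and $x_1=x_2\to y=y'$ all have valid elements. The first two conditions force $y=1$ and $y'=2$. The third then gives a valid element of $1=2$ at the stage $a$, and there is none.
\qed

\para\label{thm:D}\thm
The sentence $\mu_1$ is provable in $\T^-+\UIP$ but not in $\T$, even with univalent universes. The sentence $\mu_2$ is provable in $\T$ but not in $\T^-+\UIP$, even with universes. In particular, none of UIP, function extensionality and univalence is conservative over Martin-L\"of type theory for first-order sentences.
\pf
Combine Propositions \ref{prop:mu}, \ref{prop:mu1} and \ref{prop:mu2} with \S\ref{par:kan}. For univalence, recall that it implies function extensionality \cite[\S4.9]{hott}.
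\qed

\end{document}
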